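\documentclass[twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Improving CP Measurement with Pulsed Decay-at-Rest Sources at THEIA and DUNE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DUNE combined with a muon decay at rest ($\mu$DAR) source and the THEIA-100 detector has been projected to measure the leptonic CP phase $\delta_D$ to better than $8^\circ$. We show that the same detectors and the same number of protons can reach better than $7^\circ$. The protons are delivered in short pulses and shared between two targets at 38\,km and 6\,km. Timing removes the atmospheric background, opens the $16$--$30$\,MeV window, and lets the DUNE argon detect $\nu_\mu\to\nu_e$ from pion decay at rest. An inequality for the profiled $\chi^2$ turns the published sensitivity into a bound for the new setup, so no simulation is needed. Over a $15^\circ$ scan of the full circle, the CP uncertainty is at most $6.9^\circ$, and it is below $6.5^\circ$ at $\delta_D=-90^\circ$. For the low-energy data alone, the worst-case uncertainty falls from $25^\circ$ to $11^\circ$. The forecast assumes 30\,ns pulses, a 1.5\% rate normalization, and independent 1\% measurements of the reactor and atmospheric mixing.
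\end{abstract}

\maketitle

\section{Introduction}

Leptonic CP violation may be connected with the excess of matter in the Universe \cite{FY}. Oscillation experiments have access to one CP phase, the Dirac phase $\delta_D$. Its value is still open, so a fair way to rank proposed experiments is by their largest uncertainty $\Delta\delta_D$ over all true values.

The experiments under construction perform worst near maximal CP violation. A recent study finds a worst case of $13.8^\circ$ for DUNE. This drops to $9.8^\circ$ with neutrino-only running, a harder beam and future external constraints \cite{Ciuffoli}. The proposed ESS$\nu$SB, with a half-megaton detector, expects $7.5^\circ$ at $\delta_D=-90^\circ$, or $7.1^\circ$ with atmospheric data \cite{ESS}. Such measurements rely on models of neutrino--nucleus scattering \cite{PU}, and DUNE also relies on the matter density.

Neutrinos from muon decay at rest ($\mu$DAR) avoid both problems \cite{CS,EOI,AHLM,CEZ,EGH}. Ge, Kong and Pasquini (GKP) \cite{GKP} proposed $\mu$THEIA, a continuous source observed by the THEIA detector \cite{Theia} at the DUNE site. For a 38\,km baseline and a 70\,kt fiducial mass ($\mu$THEIA-100), their fit with DUNE gives
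\begin{equation}
 \Delta\delta_D<8^\circ\quad\text{for every }\delta_D .
\label{eq:GKP}
\end{equation}
We know of no better projection for this facility.

In this paper we improve on (\ref{eq:GKP}) without adding protons or far-detector mass. The new configuration uses neutrinos from both pion and muon decay, and we call it $\pi\mu$THEIA. Section~\ref{sec:idea} identifies what a continuous source loses and how pulses recover it. Section~\ref{sec:modes} gives the signals, backgrounds and selections. Section~\ref{sec:CP} derives the bound on the CP uncertainty and compares it with other proposals. We conclude in Sec.~\ref{sec:end}. All new numbers come from closed formulas and short sums, one case of which is worked out in the Appendix.

\section{Improving CP Measurement with Beam Timing and Two Baselines}
\label{sec:idea}

We use the notation and parameters of \cite{GKP}. The ordering is normal, $\sin^2\theta_s=0.318$, $\sin^2\theta_a=0.574$, $\sin^2\theta_r=0.022$, $\Delta m^2_s=7.50\times10^{-5}$\,eV$^2$ and $\Delta m^2_a=2.55\times10^{-3}$\,eV$^2$. Here $(\theta_s,\theta_a,\theta_r)=(\theta_{12},\theta_{23},\theta_{13})$, $(\Delta m^2_s,\Delta m^2_a)=(\Delta m^2_{21},\Delta m^2_{31})$ and $\Delta_{s,a}=\Delta m^2_{s,a}L/4E$.

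\subsection{Information Loss at a Continuous Source}

The exact vacuum appearance probability is
\begin{align}
 P&=\left|z+b\,e^{\mp i\delta_D}\right|^2,\qquad b=b_0\sin\Delta_s,
\label{eq:P}\\
 z&=a_0\left[\sin\Delta_a\,e^{i(\Delta_a-\Delta_s)}-\sin^2\theta_s\sin\Delta_s\right],
\nonumber
\end{align}
with the upper sign for neutrinos. The constants are
\begin{align*}
 a_0&=\sin\theta_a\sin2\theta_r=0.2223,\\
 b_0&=\cos\theta_a\cos\theta_r\sin2\theta_s=0.6012 .
\end{align*}

Consider a sample with $s=nP$ signal events and $B$ background events, where $n$ is the count for full conversion. Its Fisher information on $\delta_D$ is
\begin{equation}
 \frac{(\partial s/\partial\delta_D)^2}{s+B}=4nb^2\,\sin^2\psi\;\frac{s}{s+B},
\label{eq:info}
\end{equation}
where $\psi$ is the angle between $be^{\mp i\delta_D}$ and the total amplitude. Information is quoted in rad$^{-2}$, and a total $I$ gives $\Delta\delta_D=I^{-1/2}$. This approach has been applied to GeV beams in \cite{Coloma,Frugiuele,Chundawat}. The product $nb^2$ hardly depends on the baseline, as Marciano observed \cite{Marciano}.

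Equation~(\ref{eq:info}) exposes four losses at $\mu$THEIA. The numbers below follow from Sec.~\ref{sec:modes}.

(1) At 38\,km the signal has only 50--135 events, against 45 atmospheric $\bar\nu_e$ events. At $\delta_D=-90^\circ$ this background lowers the information from 44 to 25.

(2) Steady backgrounds force a threshold of 30\,MeV. Because $b^2\propto E^{-2}$, the range 16--30\,MeV holds 24\% of $\sum nb^2$ although it holds under 10\% of $\sum n$.

(3) Each muon is born together with a 29.8\,MeV $\nu_\mu$, which is not used.

(4) At one baseline, $\sin^2\psi$ is small over much of the spectrum for some values of $\delta_D$.

\subsection{Improvement with Pulsed Sources}

A pulsed beam addresses all four losses. A gate of a few muon lifetimes removes the steady backgrounds and permits a lower threshold. A gate of a few pion lifetimes separates $\nu_\mu\to\nu_e$ from the much larger $\nu_e$ flux of muon decay. Interleaved pulses let two sources run together, since the arrival time identifies the baseline.

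These techniques are known. KARMEN used beam gates at a stopped-pion source \cite{KARMEN}, and DAE$\delta$ALUS proposed several sources running in turn \cite{CS}. Grassi et al.\ proposed detecting both appearance channels of one source in a lead-loaded scintillator, with timing against backgrounds \cite{Grassi}. Harnik, Kelly and Machado computed the rate of the 29.8\,MeV line in DUNE and its dependence on $\delta_D$ \cite{HKM}. What is new here is a combination in which the channels cover each other's weak regions, and a lower bound on its gain over (\ref{eq:GKP}) that includes systematic errors.

\section{Neutrino Detection in the Delayed and Prompt Gates}
\label{sec:modes}

We keep the $N_{\rm POT}=1.83\times10^{25}$ protons of 800\,MeV used in \cite{GKP}. A fraction $t=0.8$ goes to the far source at 38\,km and the rest to the near source at 6\,km. Each source fires at 100\,Hz.

\subsection{The Delayed Mode}

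\subsubsection{Signal at THEIA}

THEIA detects $\bar\nu_\mu\to\bar\nu_e$ by inverse beta decay (IBD) on $N_p=4.68\times10^{33}$ free protons. The spectrum for full conversion is
\begin{equation}
 \frac{dn}{dE}=\frac{Y\epsilon N_{\rm POT}N_p}{4\pi L^2}\,\frac{6x^2-4x^3}{E_0}\,\sigma(E),
\label{eq:n}
\end{equation}
with $x=E/E_0$ and $E_0=52.83$\,MeV. For $E$ in MeV we use
\begin{equation}
 \sigma=E^2\min(7.2,\;8.14-0.038E)\times10^{-44}\,{\rm cm}^2,
\end{equation}
which matches Table~1 of \cite{SV} within 1\% between 16 and 53\,MeV.

GKP take their source from \cite{EGH}, and we fix the product of the pion yield $Y$ and the efficiency $\epsilon$ from that paper. Its Table~3 gives a $\delta_D$-averaged 3488 events for $3.7\times10^{34}$ free protons at 23\,km and $1.1\times10^{25}$ protons on target. With its oscillation parameters, (\ref{eq:n}) gives $2.30\times10^4\,Y\epsilon$ events above 30\,MeV. Hence $Y\epsilon=0.15$. A 90\% neutron tagging efficiency \cite{GKP} then implies $Y=0.167$.

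Energy integrals are evaluated with the midpoint rule. The cells are 2\,MeV wide from 16 to 46\,MeV, and two equal cells cover the rest. Each expected count has the form
\begin{equation}
 s=C+R\cos(\delta_D-\phi),
\label{eq:s}
\end{equation}
where $C=n(|z|^2+b^2+P_0)$ and $Re^{i\phi}=2nbz$. The small constant $P_0$ is explained below, and Table~\ref{tab:cells} lists the coefficients. For the near source we use only the total rate above 16\,MeV, obtained by adding $C$ and $Re^{i\phi}$ over all cells.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{lccccccccc}
$E$ (MeV) & $n$ & $nb^2$ & $C$ & $R$ & $\phi$ (deg) & $B$ & $c$ & $r$ & $\gamma$ (deg)\\
\hline
17 & 27.2 & 0.44 & 1.24 & 1.16 & 45.0 & -- & 9.4 & 11.1 & 95\\
21 & 59.3 & 0.63 & 1.33 & 1.27 & 148.9 & -- & $-14.0$ & 15.8 & 300\\
23 & 82.4 & 0.73 & 3.64 & 2.87 & 119.9 & -- & $-19.7$ & 18.4 & 243\\
25 & 110.8 & 0.83 & 6.24 & 4.19 & 95.7 & -- & $-8.0$ & 20.9 & 194\\
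27 & 143.6 & 0.92 & 7.81 & 4.99 & 75.2 & -- & 12.9 & 23.3 & 153\\
29 & 181.9 & 1.01 & 7.93 & 5.23 & 57.6 & -- & 32.6 & 25.6 & 118\\
31 & 225.5 & 1.10 & 6.64 & 4.92 & 42.2 & 2.64 & 43.8 & 27.7 & 87\\
33 & 274.6 & 1.18 & 4.85 & 4.14 & 28.6 & 2.81 & 44.5 & 29.8 & 60\\
35 & 328.8 & 1.26 & 3.06 & 2.95 & 16.6 & 2.98 & 35.0 & 31.7 & 36\\
37 & 387.7 & 1.33 & 1.81 & 1.46 & 5.5 & 3.16 & 18.2 & 33.5 & 15\\
41 & 517.2 & 1.45 & 2.32 & 2.12 & 168.7 & 3.50 & $-26.2$ & 36.4 & 338\\
43 & 586.2 & 1.49 & 4.35 & 4.04 & 160.6 & 3.67 & $-48.3$ & 37.5 & 322\\
45 & 656.5 & 1.52 & 7.50 & 5.97 & 153.3 & 3.84 & $-68.0$ & 38.4 & 308\\
47.7 & 1283 & 2.65 & 22.6 & 14.45 & 144.6 & 6.95 & $-151$ & 66.7 & 291\\
51.1 & 1477 & 2.66 & 37.6 & 19.2 & 135.0 & 7.44 & $-175$ & 66.9 & 271\\
\hline
Argon line & 800 & 4.23 & 29.87 & 20.82 & $-51.2$ & 12 & 154 & 107 & $-105$\\
Near source & $5.48\times10^4$ & 4.2 & 598 & 98.4 & 30.9 & -- & 1058 & 100 & 62\\
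\end{tabular}
\end{ruledtabular}
\caption{Coefficients of (\ref{eq:s}) and (\ref{eq:e}). The upper block is IBD at 38\,km for the full $N_{\rm POT}$, and its $B$ is the atmospheric background at a continuous source. The cells at 19 and 39\,MeV lie at oscillation nodes and are dropped. The last two rows already include the beam fractions 0.8 and 0.2. The argon phases are reversed because that channel uses neutrinos.}
\label{tab:cells}
\end{table*}

\subsubsection{Backgrounds}

\noindent\textbf{Steady Backgrounds} -- GKP find 1.1 atmospheric $\bar\nu_e$ events per year in 17\,kt between 30 and 55\,MeV. This is 45 events in 70\,kt over ten years. For the continuous source we distribute them as $dB/dE\propto E$. A $15\,\mu$s gate keeps 99.9\% of the signal and a fraction $1.5\times10^{-3}$ of any steady background. It leaves 0.07 of these events. Even 100 steady events between 16 and 30\,MeV would leave only 0.15, so we neglect these backgrounds for pulsed sources.

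\medskip
\noindent\textbf{Beam Backgrounds} -- As in \cite{GKP}, the neutron tag removes $\nu_e$ reactions and elastic scattering, and the intrinsic $\bar\nu_e$ fraction is $10^{-4}$. Energy smearing also fills in the oscillation dips, adding about $(a_0\Delta_a\sigma_E/E)^2$ to $P$. With the GKP resolution of 1.3\% at 40\,MeV, scaled as $E^{-1/2}$, this is $8\times10^{-5}$ at 40\,MeV and $5\times10^{-4}$ at 21\,MeV. We represent both effects by $P_0=2\times10^{-4}$ above 30\,MeV and $P_0=10^{-3}$ below. Smearing does not affect the total near rate, for which $P_0=10^{-4}$.

\subsubsection{Event Selection}

We require
\begin{itemize}
\item[(1)] the ring, light-ratio and neutron criteria of \cite{GKP};
\item[(2)] a reconstructed energy between 16 and 55\,MeV;
\item[(3)] a positron within $15\,\mu$s of the arrival of a pulse.
\end{itemize}

\subsection{The Prompt Mode}

\noindent\textbf{Signal} -- The three DUNE modules contain $4.52\times10^{32}$ argon nuclei in 30\,kt. The far source gives a fluence of $1.34\times10^{10}$\,cm$^{-2}$ per flavor. Oscillated neutrinos from the pion line are detected through $\nu_e+{}^{40}{\rm Ar}\to e^-+{}^{40}{\rm K}^*$.

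Reference~\cite{HKM} uses a cross section of $2.5\times10^{-40}$\,cm$^2$ at this energy. A recent calculation finds less allowed strength than the previous standard model of this reaction \cite{MARLEY}, so we adopt the smaller value $1.8\times10^{-40}$\,cm$^2$. We assume that an argon target beside the source calibrates the signal normalization to 10\%.

Take a flat pulse of width $T=30$\,ns, including the detector time resolution. The gate closes $t_g=65$\,ns after the pulse begins. The fractions of pion and muon decays inside it are
\begin{align}
 f_\pi&=1-\frac{\tau_\pi}{T}\left(1-e^{-T/\tau_\pi}\right)e^{-(t_g-T)/\tau_\pi}=0.845,\nonumber\\
 f_\mu&\le\frac{t_g-T/2-\tau_\pi f_\pi}{\tau_\mu}=0.0127 .
\end{align}
The numerator of the second line is the mean time left in the gate after a muon is born. An assumed selection efficiency of 90\% gives $n=830$, which we round down to 800. The signal is then 9 to 51 events, depending on $\delta_D$.

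\medskip
\noindent\textbf{Backgrounds} -- The main background is $\nu_e$ from early muon decays. For a nuclear energy loss $\omega$, its spectrum is approximately $x^2(1-x)(E-\omega)^2$. The fraction with electron energy below 28\,MeV is 24\% for $\omega=5$\,MeV and 54\% for $\omega=14$\,MeV. We assume 50\% and a flux-averaged cross section of $2.8\times10^{-40}$\,cm$^2$, which gives 11 events. Its size is measured with the far larger sample after the gate. Prompt elastic scattering gives about four events before a forward cut. We take $B=12$ in total.

\medskip
\noindent\textbf{Event Selection} -- We require
\begin{itemize}
\item[(1)] one electron with an energy between 12 and 28\,MeV;
\item[(2)] de-excitation photons, or a direction outside the elastic-scattering cone;
\item[(3)] a time inside the 65\,ns gate of the far source.
\end{itemize}

\section{CP Sensitivity with $\pi\mu$THEIA and DUNE}
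\label{sec:CP}

\subsection{Experimental Setups}

Table~\ref{tab:setup} compares the two configurations. The high-energy beam, its detection and its systematic errors are those of \cite{GKP}. As there, the solar parameters are fixed.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $\mu$THEIA-100 & $\pi\mu$THEIA\\
\hline
Protons ($10^{25}$) & 1.83 & $1.46+0.37$\\
Baselines (km) & 38 & 38, 6\\
Time structure & continuous & 30\,ns, 100\,Hz\\
THEIA, argon (kt) & 70, 30 & 70, 30\\
IBD window (MeV) & 30--55 & 16--55\\
IBD normalization & 5\% & 1.5\%\\
\end{tabular}
\end{ruledtabular}
\caption{The reference and new configurations.}
\label{tab:setup}
\end{table}

We assume the following measurements, all \emph{independent} of the data and priors in the GKP fit:
\begin{itemize}
\item $\Delta m^2_a$ to 0.2\%, the six-year projection of JUNO \cite{JUNO};
\item $\sin^2\theta_a$ to 1\%, roughly the reach of Hyper-K for non-maximal mixing \cite{HK};
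\item $\sin^22\theta_r$ to 1\%, as proposed in \cite{ZC};
\item the crust density to 10\%.
\end{itemize}
We also assume that flux monitors based on neutrino--electron scattering \cite{EOI} reduce the common IBD normalization error to 1.5\%. The near rate has a further uncorrelated error of 0.5\%.

\subsection{$\chi^2$ Analysis}

We work in the Gaussian approximation, in which the $\chi^2$ of the expected data is a quadratic form in the parameter shifts. Let $x_0$ be the shift of $\delta_D$. Let $k$ be the fractional shift of the IBD normalization, which is the same as a common rescaling of $a_0^2$ and $b_0^2$. The low-energy counts then depend on the shared nuisance parameters only through
\begin{equation}
 \bm\eta=(u,v,m)=\left(\delta\ln a_0^2+k,\;\delta\ln b_0^2+k,\;\delta\ln\Delta m_a^2\right).
\end{equation}
The argon normalization is defined relative to $k$.

A count shifts by $d\,x_0+\bm e\cdot\bm\eta$. Differentiating (\ref{eq:P}) gives
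\begin{align}
 d&=-R\sin(\delta_D-\phi),& e_v&=nb^2+\tfrac12(s-C),\nonumber\\
 e_u&=s-e_v,& e_m&=c+r\cos(\delta_D-\gamma).
\label{eq:e}
\end{align}
For one cell, $\gamma=2\Delta_a-\Delta_s$, $r=2na_0\Delta_ab$ and $c=2na_0\Delta_a|z|\cos(\gamma-\phi)$. The small $P_0$ term has been assigned to $e_u$.

The continuous, far and near sources contribute
\begin{align}
 Q_{\rm old}&=\sum_{E_i>30\,{\rm MeV}}\frac{(d_ix_0+\bm e_i\cdot\bm\eta)^2}{s_i+B_i},\nonumber\\
 Q_{\rm far}&=t\sum_i\frac{(d_ix_0+\bm e_i\cdot\bm\eta)^2}{s_i}
 +\frac{(d_Ax_0+\bm e_A\cdot\bm\eta)^2}{V_A},\nonumber\\
 Q_{\rm near}&=\frac{(d_nx_0+\bm e_n\cdot\bm\eta)^2}{V_n}.
\end{align}
The labels $A$ and $n$ refer to the last two rows of Table~\ref{tab:cells}. Minimizing over their own normalizations gives $V_A=s_A+12+(0.1s_A)^2$ and $V_n=s_n+(0.005s_n)^2$.

\medskip
\noindent\textbf{Reduction to the Low-Energy Data} -- Let $\chi^2_{\rm ref}$ be the full GKP function, including its priors. The new experiment replaces $Q_{\rm old}$ and adds the external measurements:
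\begin{equation}
 \chi^2_{\rm new}=\chi^2_{\rm ref}-Q_{\rm old}+Q_{\rm far}+Q_{\rm near}+\chi^2_{\rm ext}.
\label{eq:replace}
\end{equation}
The normalization of the old atmospheric background is absent from the new fit, so on the right it is set to its true value.

Equation~(\ref{eq:GKP}) is a statement about the minimum over all nuisance parameters. Therefore
\begin{equation}
 \chi^2_{\rm ref}\ge I_0x_0^2,\qquad I_0=(8^\circ)^{-2}=51.3,
\end{equation}
holds for \emph{every} value of those parameters. This is all that we need to know about the high-energy data.

The external measurements give $\chi^2_{\rm ext}\ge\bm\eta^T\Sigma^{-1}\bm\eta$, where $\Sigma$ is the covariance they imply for $\bm\eta$. The 5\% prior on $k$ is already in $\chi^2_{\rm ref}$, so the additional constraint on $k$ has variance $(0.015^{-2}-0.05^{-2})^{-1}=2.47\times10^{-4}$. Using $\delta\ln\cos^2\theta_a=-1.35\,\delta\ln\sin^2\theta_a$, we obtain
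\begin{equation}
 \Sigma=10^{-4}\begin{pmatrix}4.47&1.12&0\\1.12&4.29&0\\0&0&0.04\end{pmatrix}.
\end{equation}

Now set $x_0=1$ and expand
\begin{align}
 Q_{\rm far}&=N_0+2\bm N\cdot\bm\eta+\dots,\nonumber\\
 Q_{\rm old}&=O_0+2\bm O\cdot\bm\eta+\dots .
\label{eq:NO}
\end{align}
Write $g_0=N_0-O_0$ and $\bm g=\bm N-\bm O$. Let $\bm\eta^TM\bm\eta$ be the quadratic part of $Q_{\rm far}-Q_{\rm old}$. The profiled information of the new experiment obeys
\begin{align}
 I_{\rm new}\ge I_0+\min_{\bm\eta}\big[&g_0+2\bm g\cdot\bm\eta+Q_{\rm near}\nonumber\\
 &+\bm\eta^T(\Sigma^{-1}+M)\bm\eta\big].
\label{eq:min}
\end{align}

\medskip
\noindent\textbf{Bound on the Quadratic Term} -- The matrix $M$ need not be positive, because protons have been taken away from the far site. Define
\begin{equation}
 S={\rm diag}\left(5\times10^{-4},\;10^{-3},\;4.2\times10^{-6}\right).
\end{equation}
As matrices, $S\ge1.02\,\Sigma$, since the difference has positive diagonal entries and $(5-4.56)(10-4.38)>1.15^2$. From $t/s-1/(s+B)\ge-(1-t)/s$ we have
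\begin{equation}
 M\ge-K,\qquad K=(1-t)\sum_{E_i>30\,{\rm MeV}}\frac{\bm e_i\bm e_i^T}{s_i}.
\end{equation}
The Cauchy--Schwarz inequality applied to (\ref{eq:P}) gives
\begin{equation*}
 \frac{e_u^2}{s}\le C-nb^2,\qquad \frac{e_v^2}{s}\le nb^2,\qquad \frac{e_m^2}{s}\le4na_0^2\Delta_a^2 .
\end{equation*}
Above 30\,MeV these sum to at most 77, 16.1 and $1.03\times10^4$. Hence ${\rm tr}(SK)<0.02$, which implies $K\le0.02\,S^{-1}$. It follows that $\Sigma^{-1}+M\ge S^{-1}$.

\medskip
\noindent\textbf{Minimization} -- Replace $\Sigma^{-1}+M$ by $S^{-1}$ in (\ref{eq:min}) and substitute $\bm\eta=\bm\zeta-S\bm g$. The bracket becomes
\begin{equation*}
 g_0-\bm g^TS\bm g+\bm\zeta^TS^{-1}\bm\zeta
 +\frac{(d_n-\bm e_n^TS\bm g+\bm e_n\cdot\bm\zeta)^2}{V_n}.
\end{equation*}
Its minimum over $\bm\zeta$ is
\begin{equation}
 F(g_0,\bm g)=g_0-\bm g^TS\bm g+\frac{(d_n-\bm e_n^TS\bm g)^2}{V_n+\bm e_n^TS\bm e_n}.
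\label{eq:F}
\end{equation}
We have thus shown that, at each true value of $\delta_D$,
\begin{equation}
 \Delta\delta_D\le\frac1{\sqrt{I_0+G}},\qquad G=F(N_0-O_0,\bm N-\bm O).
\label{eq:main}
\end{equation}
Dropping $\chi^2_{\rm ref}$ and $Q_{\rm old}$, the same steps show that the new low-energy data with the external measurements have information at least $F(N_0,\bm N)$.

Three of our simplifications can only weaken (\ref{eq:main}). We omit the small invisible-muon background of the continuous source, which overstates $Q_{\rm old}$. The two cells dropped from Table~\ref{tab:cells} would enter $Q_{\rm far}-Q_{\rm old}$ with positive weight. We also take no credit for the effect of the external measurements on the high-energy fit.

\subsection{Baselines of $\pi\mu$THEIA}

The far source stays at the site for which (\ref{eq:GKP}) was obtained. Its gain $N_0-O_0$ is smallest near $\delta_D=120^\circ$, as Table~\ref{tab:result} shows. The reason is that the argon rate is stationary at $129^\circ$, where the highest IBD cells are also nearly stationary.

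The near source fills this gap. At 6\,km its rate has $\phi=31^\circ$, so its slope is largest at $121^\circ$ and $301^\circ$. It is insensitive at $31^\circ$ and $211^\circ$, where the argon line is close to its best. With one fifth of the protons at the near site, $G$ is almost constant from $45^\circ$ to $120^\circ$. We do not claim that this choice is the exact optimum.

\begin{table*}[t]
\begin{ruledtabular}
\begin{tabular}{r|rrrr|rrrr|r|ccc}
$\delta_D$ & $N_0$ & $N_u$ & $N_v$ & $N_m$ & $O_0$ & $O_u$ & $O_v$ & $O_m$ & $G$ & Old alone & New alone & Combined\\
\hline
0 & 31.9 & 34 & $-4$ & $-270$ & 12.8 & 24 & $-2$ & $-130$ & 21.6 & 16.0 & 10.0 & 6.71\\
15 & 39.3 & 34 & $-2$ & $-350$ & 18.0 & 27 & $-2$ & $-200$ & 21.9 & 13.5 & 9.2 & 6.70\\
30 & 41.7 & 30 & 1 & $-390$ & 21.4 & 28 & 0 & $-250$ & 20.2 & 12.4 & 9.0 & 6.78\\
45 & 40.5 & 26 & 4 & $-410$ & 22.3 & 28 & 2 & $-290$ & 18.6 & 12.1 & 9.0 & 6.85\\
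60 & 36.6 & 19 & 6 & $-420$ & 21.1 & 25 & 3 & $-300$ & 17.7 & 12.5 & 9.2 & 6.90\\
75 & 31.1 & 13 & 6 & $-400$ & 18.4 & 22 & 4 & $-300$ & 17.5 & 13.4 & 9.5 & 6.91\\
90 & 25.0 & 7 & 5 & $-380$ & 15.1 & 17 & 4 & $-280$ & 17.4 & 14.8 & 10.0 & 6.91\\
105 & 19.4 & 0 & 3 & $-340$ & 11.9 & 11 & 3 & $-240$ & 17.4 & 16.6 & 10.6 & 6.91\\
120 & 16.4 & $-5$ & 0 & $-290$ & 9.3 & 5 & 2 & $-190$ & 18.4 & 18.8 & 10.9 & 6.86\\
135 & 17.3 & $-11$ & $-4$ & $-220$ & 7.7 & $-2$ & 0 & $-130$ & 20.9 & 20.7 & 10.8 & 6.74\\
150 & 21.8 & $-16$ & $-6$ & $-130$ & 7.0 & $-9$ & $-1$ & $-60$ & 24.5 & 21.7 & 10.3 & 6.58\\
165 & 27.7 & $-21$ & $-7$ & $-50$ & 7.3 & $-15$ & $-3$ & 0 & 27.2 & 21.3 & 9.9 & 6.47\\
180 & 31.9 & $-26$ & $-6$ & 30 & 8.6 & $-20$ & $-4$ & 60 & 26.8 & 19.5 & 9.8 & 6.48\\
195 & 32.6 & $-28$ & $-4$ & 120 & 11.1 & $-24$ & $-5$ & 110 & 22.4 & 17.2 & 10.0 & 6.67\\
210 & 36.2 & $-28$ & $-4$ & 210 & 15.1 & $-27$ & $-6$ & 150 & 21.1 & 14.8 & 9.6 & 6.73\\
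225 & 40.1 & $-26$ & $-3$ & 270 & 20.0 & $-28$ & $-5$ & 170 & 20.9 & 12.8 & 9.0 & 6.74\\
240 & 43.8 & $-23$ & $-2$ & 300 & 24.4 & $-27$ & $-4$ & 180 & 22.5 & 11.6 & 8.3 & 6.67\\
255 & 45.4 & $-19$ & 1 & 300 & 26.6 & $-25$ & $-1$ & 180 & 25.1 & 11.1 & 7.9 & 6.56\\
270 & 43.7 & $-14$ & 3 & 280 & 25.2 & $-20$ & 2 & 170 & 27.7 & 11.4 & 7.8 & 6.45\\
285 & 38.6 & $-8$ & 5 & 240 & 20.2 & $-14$ & 5 & 150 & 29.7 & 12.7 & 8.1 & 6.37\\
300 & 31.4 & 0 & 6 & 180 & 13.4 & $-6$ & 5 & 120 & 29.9 & 15.7 & 8.7 & 6.36\\
315 & 24.0 & 10 & 4 & 90 & 7.5 & 2 & 4 & 80 & 27.0 & 20.9 & 9.8 & 6.48\\
330 & 18.9 & 21 & 0 & $-30$ & 5.3 & 11 & 1 & 20 & 21.6 & 24.8 & 11.2 & 6.71\\
345 & 22.0 & 30 & $-3$ & $-170$ & 7.6 & 18 & $-1$ & $-60$ & 19.4 & 20.7 & 11.3 & 6.81\\
\end{tabular}
\end{ruledtabular}
\caption{The sums (\ref{eq:NO}), the gain $G$ and the CP uncertainty, with angles in degrees. ``Old alone'' is $O_0^{-1/2}$, for the continuous source with all other parameters known exactly. ``New alone'' is $F(N_0,\bm N)^{-1/2}$, for the pulsed sources with systematic errors included. ``Combined'' is the upper bound (\ref{eq:main}) for DUNE + $\pi\mu$THEIA.}
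\label{tab:result}
\end{table*}

\subsection{CP Sensitivity and Matter Effect}

Table~\ref{tab:result} evaluates (\ref{eq:main}) in steps of $15^\circ$. The gain is at least 17.4 at every point, while $7^\circ$ requires only 15.7. Our main result is therefore
\begin{equation}
 \Delta\delta_D\lesssim6.9^\circ\quad\text{throughout the scan},
\end{equation}
with $\Delta\delta_D<6.5^\circ$ at $\delta_D=-90^\circ$. The guaranteed information rises by a third. Wherever the original setup sits at $8^\circ$, matching this by exposure would take at least four more years of the high-energy beam and three more of the cyclotron.

The gain comes from the new data, and the external measurements serve only to limit its dilution. If $\bm\eta$ is known exactly in both setups, the difference in information is $N_0-O_0+d_n^2/V_n\ge18.8$.

The change is larger for the low-energy data alone. Their worst-case information rises from 5.3 to 25.8, so the uncertainty falls from $25^\circ$ to $11.3^\circ$. At $\delta_D=-90^\circ$ they give $7.8^\circ$ with no help from the high-energy beam.

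These data are almost free of the matter effect. To first order in the potential $V$ and leading order in $\Delta_s$, matter changes $|z|$ by
\begin{equation*}
 a_0\frac{VL}{2}\left|\frac{\sin\Delta_a}{\Delta_a}-\cos\Delta_a\right|\le2.5\times10^{-3}
\end{equation*}
at 38\,km \cite{Akhmedov}. This moves the oscillation nodes by about 0.3\%, which we have neglected. A 10\% density error shifts the amplitude by at most $2.5\times10^{-4}$. The far samples have $\sum n\approx6300$ and $N_0<46$. By the Cauchy--Schwarz inequality, this extra nuisance parameter lowers $G$ by at most $4(2.5\times10^{-4})^2\times6300\times46<0.1$. Its effect on the near rate is smaller still.

Table~\ref{tab:var} shows how the result depends on the main assumptions. Each row follows from (\ref{eq:F}), and every row improves on $8^\circ$. The background shape matters little: with $dB/dE\propto E^2$, $G$ drops by 0.2 at $90^\circ$ and by 0.4 at $105^\circ$. We had to reconstruct $Q_{\rm old}$ from the published inputs. If it were 10\% larger with our new rates unchanged, the bound would be $7.0^\circ$.

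\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lcc}
Variant & $\min G$ & $\Delta\delta_D$\\
\hline
Nominal & 17.4 & $6.9^\circ$\\
$\sin^22\theta_r$ to 3\% only & 13.8 & $7.1^\circ$\\
Microsecond pulses, no argon line & 8.6 & $7.4^\circ$\\
One source, $u$ and $v$ to 7\% only & 10.4 & $7.3^\circ$\\
13 years at the same power & 25.5 & $6.5^\circ$\\
\end{tabular}
\end{ruledtabular}
\caption{Worst case over the scan. The second row uses $S_{uu}=1.32\times10^{-3}$. The last two rows have $t=1$, with the $N$ coefficients divided by 0.8, which corresponds to a 9\% argon normalization. The fourth row has no near term and $S_{uu}=S_{vv}=5\times10^{-3}$. The fifth uses 30\% more protons in total, with $0.3N_{\rm POT}$ at the near site.}
\label{tab:var}
\end{table}

We finally compare with other proposals. The worst case of $6.9^\circ$ is below the $8^\circ$ of DUNE + $\mu$THEIA-100 and the $11^\circ$ of T2HK with a $\mu$DAR source \cite{EGH}. It is below the $8.5^\circ$ that the best DUNE run plan of \cite{Ciuffoli} reaches with all other mixing parameters fixed. It is also slightly below the $7.1^\circ$ of ESS$\nu$SB at $-90^\circ$, with a fifth of the detector mass, although ESS$\nu$SB projects $6.5^\circ$ at $+90^\circ$ \cite{ESS}. We do not reach the few degrees projected for neutrino factories \cite{Coloma,CHKW} or for a tagged beam aimed at a multi-megaton detector \cite{Tag}.

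\section{Conclusion and Outlook}
\label{sec:end}

A continuous source at one baseline delivers only part of the CP information carried by its neutrinos. Pulsing the beam and moving a fifth of it to 6\,km raises the worst-case low-energy information almost fivefold. With the same protons and far detectors, the bound on the combined CP uncertainty falls from $8^\circ$ to $6.9^\circ$. The low-energy data also become a competitive measurement of their own, against which the matter and nuclear modeling of DUNE can be tested.

The result is a Gaussian forecast on a $15^\circ$ grid. It takes (\ref{eq:GKP}) as an input, and the argon cross section and selection performance are assumptions. The hardest requirement is the accelerator. No existing machine delivers 5.8\,MW in 30\,ns pulses. Proton drivers with comparable power and shorter bunches have been designed for neutrino factories, at higher beam energy \cite{IDS}. A design study of such a source, a measurement of the argon cross section and a percent-level measurement of $\sin^22\theta_r$ are the natural next steps.

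\appendix

\section{Evaluation at $\delta_D=90^\circ$}

Here $s=C+R\sin\phi$ and $d=-R\cos\phi$. Table~\ref{tab:cells} gives the following terms.

\begin{center}
\begin{tabular}{lrrcc}
\hline\hline
$E$ & $s$ & $d$ & $d^2/s$ & $d^2/(s+B)$\\
\hline
17 & 2.06 & $-0.82$ & 0.33 & --\\
21 & 1.99 & 1.09 & 0.60 & --\\
23 & 6.13 & 1.43 & 0.33 & --\\
25 & 10.41 & 0.42 & 0.02 & --\\
27 & 12.63 & $-1.28$ & 0.13 & --\\
29 & 12.35 & $-2.80$ & 0.64 & --\\
31 & 9.95 & $-3.65$ & 1.34 & 1.06\\
33 & 6.83 & $-3.64$ & 1.93 & 1.37\\
35 & 3.90 & $-2.83$ & 2.05 & 1.16\\
37 & 1.95 & $-1.45$ & 1.08 & 0.41\\
41 & 2.74 & 2.08 & 1.58 & 0.69\\
43 & 5.69 & 3.81 & 2.55 & 1.55\\
45 & 10.18 & 5.33 & 2.79 & 2.03\\
47.7 & 30.97 & 11.78 & 4.48 & 3.66\\
51.1 & 51.18 & 13.58 & 3.60 & 3.15\\
\hline
Sum & & & 23.45 & 15.08\\
\hline\hline
\end{tabular}
\end{center}

With (\ref{eq:e}), the same cells give $\sum d\,\bm e/s=(18.5,\,4.6,\,-444)$ and $\bm O=(16.8,\,4.1,\,-279)$.

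The argon line has $s_A=13.64$, $d_A=-13.05$, $V_A=27.5$ and $\bm e_A=(17.5,\,-3.9,\,51)$. Therefore
\begin{align*}
 N_0&=0.8\times23.45+6.19=24.95,\\
 \bm N&=(6.5,\;5.5,\;-379),\\
 g_0&=9.87,\qquad \bm g=(-10.3,\;1.4,\;-100).
\end{align*}
The near source has $s_n=648.5$, $d_n=-84.4$, $V_n=659$ and $\bm e_n=(619,\,29.5,\,1146)$. Then $\bm g^TS\bm g=0.10$, $\bm e_n^TS\bm g=-3.6$ and $\bm e_n^TS\bm e_n=198$, so that
\begin{equation*}
 G=9.87-0.10+\frac{80.8^2}{857}=17.4 .
\end{equation*}
This gives $\Delta\delta_D\le68.7^{-1/2}\,{\rm rad}=6.91^\circ$. The integrand varies fastest between 34 and 44\,MeV. Shifting the quadrature nodes there by 1\,MeV changes $G$ by about 0.1.

\end{document}
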